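\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Rationality of lower central series quotients]{The rationality problem for the lower central series quotients of a graded algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hilbert series of the lower central series quotients $B_m(A)$ of a finitely presented graded associative algebra $A$. We show that for every $m\geq 2$, the cokernel of any homogeneous linear differential operator occurs as $B_m(A)$, in large degrees, for a noetherian PI algebra $A$. As applications, $B_m(A)$ can have a transcendental Hilbert series or any positive rational growth exponent, and its finite dimensionality is undecidable. For Lie nilpotent algebras, we prove that the growth exponent is an integer, and that rationality holds when the abelianization has dimension at most one but can fail in dimension two.
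\end{abstract}

\maketitle

\section{Introduction and results}

In this paper, a graded algebra is a quotient $A$ of a free associative algebra over $\CC$, on finitely many generators of degree one, by a homogeneous ideal. Its lower central series is given by $L_1=A$, $L_{m+1}=[A,L_m]$. We set $M_m=AL_mA$ and $A_{ab}=A/M_2$, and consider the two families of quotients
$$B_m(A)=L_m/L_{m+1},\qquad N_m(A)=M_m/M_{m+1}.$$
For a graded vector space $V$, let $h_V(t)=\sum_d\dim V[d]\,t^d$ be its Hilbert series, and let $V[\leq d]$ be the sum of its components of degree at most $d$.

These quotients tend to be much better behaved than $A$ itself. When $A$ is free, Feigin and Shoikhet \cite{FS} made polynomial vector fields act on $B_m(A)$, $m\geq2$, and Dobrovolska and Etingof \cite{DE} proved that the resulting modules have finite length. Hence $h_{B_m(A)}$ is a rational function in this case. For algebras with one generic relation in few generators, see \cite{BB} and \cite{AE}. For arbitrary relations, there is the following result of Jordan and Orem:

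\begin{thm}\cite{JO}\label{JO} Each $N_m(A)$ defines a coherent sheaf on a nilpotent thickening of $\operatorname{Spec}A_{ab}$. In particular, $h_{N_m(A)}$ is rational for every graded algebra $A$.
\end{thm}

This leaves the question of whether $h_{B_m(A)}$, $m\geq 2$, is rational when $A$ is finitely presented. We know of no earlier answer, even for \emph{Lie nilpotent} algebras, that is, those with $L_{c+1}=0$ for some $c$. The difficulty is that $L_m$ is not an ideal, so $B_m(A)$ has no evident module structure. We show that the answer is negative, and that the failure is governed by linear differential equations.

\begin{defn} Let $S=\CC[x_1,\ldots,x_n]$. A \emph{homogeneous operator in $n$ variables} is a degree preserving map $Q:S^p\to S^{p'}$ given by a matrix of linear differential operators with polynomial coefficients.
\end{defn}

\begin{ex}\label{theta} The operator $Q=x_2\partial_2-x_1^2\partial_1^2$ multiplies $x_1^ax_2^b$ by $a+b-a^2$. So its kernel and cokernel both have Hilbert series $\vartheta(t)=\sum_{a\geq0}t^{a^2}$. By the Fabry gap theorem, the unit circle is a natural boundary for $\vartheta$.
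\end{ex}

Our main result is the following:

\begin{thm}\label{main} Let $Q$ be a homogeneous operator, and let $m\geq 2$. There is a finitely presented, noetherian, PI graded algebra $A$ such that:
\begin{enumerate}
\item $\dim B_m(A)[d+m]=\dim(\coker Q)[d]$ for $d\gg0$;
\item $h_{B_l(A)}$ is rational for $l<m$, and $B_l(A)$ is finite dimensional for $l>m$.
\end{enumerate}
If $Q$ has rational coefficients, a finite presentation of $A$ over $\QQ$ can be computed from $Q$ and $m$.
\end{thm}

\begin{defn} The \emph{growth exponent} of a non-zero graded vector space $V$ is
$$\gamma(V)=\limsup_{d\to\infty}\frac{\log\dim V[\leq d]}{\log d}.$$
We set $\gamma(0)=0$.
\end{defn}

\begin{cor}\label{wild} Fix $m\geq2$. Among finitely presented, noetherian, PI graded algebras:
\begin{enumerate}
\item there is one for which $h_{B_m(A)}-t^m\vartheta$ is a polynomial;
\item every positive rational number occurs as $\gamma(B_m(A))$;
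\item no algorithm decides, from a finite presentation over $\QQ$, whether $B_m(A)$ is finite dimensional.
\end{enumerate}
\end{cor}

The algebras of Theorem \ref{main} are not Lie nilpotent. A variant of the construction gives Lie nilpotent algebras, in which the differential equation appears as a correction to a rational series:

\begin{thm}\label{nilp} Let $Q$ be a homogeneous operator in $n$ variables, and let $m\geq2$. There is a finitely presented Lie nilpotent graded algebra $A$, with $A_{ab}$ of Krull dimension $n$, such that the series
$$h_{B_1(A)}-t^mh_{\ker Q},\qquad h_{B_m(A)}+t^mh_{\ker Q},\qquad h_{B_l(A)}\quad(l\neq1,m)$$
are all rational.
\end{thm}

In the other direction, we have:

\begin{thm}\label{tame} Let $A$ be a Lie nilpotent graded algebra, and let $m\geq 2$.
\begin{enumerate}
\item There is a homogeneous operator $Q$ such that $h_{L_m}+h_{\ker Q}$ is rational.
\item We have $\gamma(B_m(A))=\gamma(M_m)$, and this number is an integer.
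\item If $A_{ab}$ has Krull dimension at most one, then $\dim B_l(A)[d]$ is constant for $d\gg0$, for each $l\geq1$.
\end{enumerate}
\end{thm}

Thus, for Lie nilpotent algebras, spaces of polynomial solutions of differential equations are the only source of irrationality. By Example \ref{theta} and Theorem \ref{nilp}, the bound on the dimension in (3) is sharp.

\begin{rem} The Hilbert series of a finitely presented algebra can itself encode Diophantine equations \cite{An}. In Theorems \ref{main} and \ref{nilp}, by contrast, $A$ is a finite module over a polynomial ring, so $A$ and all of its homogeneous ideals have rational Hilbert series. The passage from Diophantine to differential equations through the operators $x_i\partial_i$ is well known (see, e.g., \cite{DL}). For earlier uses of differential equations in undecidability results for algebras with identities, see \cite{KS}.
\end{rem}

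The paper is organized as follows. Section \ref{pre} collects the facts that we need on differential operators and on Lie nilpotent algebras. In Section \ref{family} we construct a family of algebras and compute their lower central series. We prove Theorem \ref{main} and Corollary \ref{wild} in Section \ref{mainpf}, Theorem \ref{nilp} in Section \ref{nilppf}, and Theorem \ref{tame} in Section \ref{tamepf}. Section \ref{examples} gives two explicit examples.

\section{Preliminaries}\label{pre}

We write $V\langle j\rangle$ for the graded space $V$ with all degrees raised by $j$. Let
$$T=S\ot S=\CC[x_1,\ldots,x_n,y_1,\ldots,y_n]=\CC[x,y].$$
For $q=\pm1$, let $I_q\subset T$ be the ideal generated by the elements $\delta_i=y_i-qx_i$. Then $I:=I_1$ is the ideal of the diagonal, and $I+I_{-1}$ is the ideal of the origin.

A differential operator of order at most $k$ factors linearly through a module of principal parts, which is killed by $I^{k+1}$ \cite[\S16]{G}. We need the following twisted and shifted form of this fact.

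\begin{lem}\label{parts} Let $Q:S^p\to S^{p'}$ be a homogeneous operator of order at most $k$, let $q=\pm1$, and let $s\geq0$. Let $G$ be the space $S^{p'}\langle s\rangle$, on which $x_i$ acts as multiplication by $qx_i$. Set
$$P=(T/I_q^{k+s+1})^p,\qquad \iota:S^p\langle s\rangle\to P,\quad \iota(e)=\delta_1^s\,e(y).$$
\begin{enumerate}
\item The map $\iota$ is injective. Its image is a $\CC[y]$-submodule of $I_q^sP$ which meets $I_q^{s+1}P$ trivially.
\item There is a graded $\CC[x]$-linear map $\psi:P\to G$ with $\psi\circ\iota=Q$.
\end{enumerate}
\end{lem}

\begin{proof} We have $T=\CC[x,\delta]$. Modulo $I_q^{s+1}P$, the element $\iota(e)$ equals $\delta_1^se(qx)$, which is non-zero if $e\neq0$. This gives (1).

For (2), define $\psi_0:T^p\langle s\rangle\to G$ by
$$\psi_0\big(f(x)e(y)\big)=f(qx)\,Q(e),\qquad f\in S,\ e\in S^p.$$
It is $\CC[x]$-linear, by the definition of $G$. Since $q^2=1$,
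$$\psi_0\big(\delta_if(x)e(y)\big)=f(qx)\big(Q(x_ie)-x_iQ(e)\big).$$
So multiplying the argument by $\delta_i$ replaces $Q$ with $[Q,x_i]$. All $(k+1)$-fold commutators of $Q$ with the $x_i$ vanish, and hence $\psi_0$ kills $I_q^{k+1}T^p$.

Let $\rho:T^p\to T^p\langle s\rangle$ be the $\CC[x]$-linear map which divides a polynomial in $\delta$ by $\delta_1^s$ and discards the remainder. It sends $I_q^{k+s+1}T^p$ into $I_q^{k+1}T^p$. Thus $\psi_0\circ\rho$ descends to a map $\psi$ on $P$, and $\psi(\iota(e))=\psi_0(e(y))=Q(e)$.
\end{proof}

The rest of this section is used only for Theorem \ref{tame}. The next result was proved by Arbesfeld and Jordan for free algebras, and it passes to their quotients.

\begin{thm}\cite[Theorem 1.3]{AJ}\label{AJ} In any graded algebra $A$, for all $m\geq1$,
$$L_{m+1}=\big[A[\leq3],L_m\big]+L_{m+2}.$$
\end{thm}

\begin{thm}\cite{J}\label{Jennings} In a finitely generated Lie nilpotent algebra, the ideal $M_2$ is nilpotent.
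\end{thm}

Suppose that $A$ is a Lie nilpotent graded algebra. The Lie algebra $\g$ generated by $A[1]$ is then finite dimensional and positively graded, and $A$ is a quotient of $U(\g)$. By the Poincar\'e--Birkhoff--Witt theorem, $A$ is noetherian, and every finitely generated graded $A$-module has the Hilbert series of a finitely generated graded module over the symmetric algebra of $\g$. In particular, such a module has a rational Hilbert series and an integer growth exponent.

\section{A family of algebras}\label{family}

The idea is to make the two terms of a commutator $uv-vu$ linear over two different copies of $S$. Relations imposed on $uv$ and on $vu$ then interact through a differential operator. We start from the following graded data:
\begin{itemize}
\item a quotient ring $R$ of $T$, and an $R$-module $H$ generated by finitely many elements of degree zero;
\item two $S$-modules $Z_1,Z_2$, and surjections $\varphi_i:H\to Z_i$ such that
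$$\varphi_1(f(x)h)=f\varphi_1(h),\qquad\varphi_2(f(y)h)=f\varphi_2(h)\qquad(f\in S,\ h\in H).$$
\end{itemize}
Let $Z=Z_1\oplus Z_2$, and $\varphi=\varphi_1-\varphi_2:H\to Z$.

\begin{defn}\label{algebra} With symbols $u,v$ of degree one, let
$$A=S\oplus Hu\oplus Rv\oplus Z\langle2\rangle.$$
Here $S$ is a subalgebra, acting in the same way on both sides of $Z$. For $f,g\in S$, $h\in H$ and $r\in R$, we set
\begin{align*}
f\cdot hu\cdot g&=f(x)g(y)h\,u, & hu\cdot rv&=\varphi_1(rh),\\
g\cdot rv\cdot f&=f(x)g(y)r\,v, & rv\cdot hu&=\varphi_2(rh).
\end{align*}
All other products among $Hu$, $Rv$ and $Z$ are zero.
\end{defn}

\begin{lem}\label{finite} $A$ is a graded algebra, and it satisfies $[a_1,a_2][a_3,a_4][a_5,a_6]=0$. If $R$ is a finite module over both $\CC[x]$ and $\CC[y]$, then $A$ is finite over $S$ on each side, noetherian, and finitely presented.
\end{lem}

\begin{proof} Each summand is an $S$-bimodule, and any product of three elements of $Hu\oplus Rv\oplus Z$ is zero. So associativity needs to be checked only on triples with one entry in each of $S$, $Hu$ and $Rv$. With either bracketing, we have
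\begin{align*}
f\cdot hu\cdot rv=hu\cdot rv\cdot f&=\varphi_1(f(x)rh), & hu\cdot f\cdot rv&=\varphi_1(f(y)rh),\\
f\cdot rv\cdot hu=rv\cdot hu\cdot f&=\varphi_2(f(y)rh), & rv\cdot f\cdot hu&=\varphi_2(f(x)rh).
\end{align*}
As the $\varphi_i$ are surjective, $A$ is generated by the $x_i$, $H[0]u$ and $v$. Commutators lie in the ideal $Hu\oplus Rv\oplus Z$, whose cube is zero, and this gives the identity.

Under the finiteness assumption, $E=Hu\oplus Rv$ and $Z$ are finite over $S$ on each side. Hence so is $A$, and $A$ is noetherian. The tensor algebra of the bimodule $E$ over $S$ is finitely presented, because $E$ is a finitely presented $T$-module. The kernel of its surjection onto $A$ is generated by $E\ot_SE\ot_SE$ and by the kernel of $E\ot_SE\to Z$. Both are finitely generated left $S$-modules, so $A$ is finitely presented.
\end{proof}

Powers of the diagonal ideal were used to study iterated brackets in \cite[\S4]{AJ}. For the present algebras they determine the lower central series exactly.

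\begin{prop}\label{lcs} For $l\geq2$, we have
$$L_l=(I^{l-1}H)u\ \oplus\ (I^{l-1}R)v\ \oplus\ \varphi(I^{l-2}H)\langle2\rangle.$$
\end{prop}

\begin{proof} The subspace $Z$ is central, and the only brackets between summands that can be non-zero are
$$[f,hu]=(f(x)-f(y))h\,u,\qquad[rv,f]=(f(x)-f(y))r\,v,\qquad[hu,rv]=\varphi(rh).$$
The elements $f(x)-f(y)$ generate $I$. So, with $E_j=(I^jH)u\oplus(I^jR)v$, we get $[S,E_j]=E_{j+1}$ and $[E_0,E_j]=\varphi(I^jH)$. The formula follows by induction on $l$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{wild}}\label{mainpf}

We use a module $H$ with two summands. One is supported on the diagonal, and it places the target of $Q$ in $L_m$. The other is supported on $y=-x$, which meets the diagonal only at the origin. In large degrees, it places the image of $Q$ in $L_{m+1}$.

\subsection{Step one.} Let $s=m-2$, and take $P,G,\iota,\psi$ from Lemma \ref{parts} with $q=-1$. Let
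$$H_0=G\langle-s\rangle\ot\CC[\epsilon]/(\epsilon^{s+1}),\qquad\deg\epsilon=1.$$
We make $H_0$ a $T$-module by letting $x_i$ act through $G$, $y_1$ act as $x_1-\epsilon$, and $y_i$ act as $x_i$ for $i\geq2$. It is generated in degree zero, and $I^jH_0=\epsilon^jH_0$. Now set
$$H=H_0\oplus P,\qquad R=T/I^{s+1}I_{-1}^{k+s+1},\qquad Z_1=G,\qquad Z_2=P/\iota(S^p),$$
where $S$ acts on $Z_2$ through $\CC[y]$. On $H_0$, let $\varphi_1$ be the coefficient of $\epsilon^s$, and let $\varphi_2=0$. On $P$, let $\varphi_1=\psi$, and let $\varphi_2$ be the projection. These are data as in Section \ref{family}. Let $A$ be the resulting algebra.

In $R$ we have $(y_i-x_i)^{s+1}(y_i+x_i)^{k+s+1}=0$. So $R$ is finite over $\CC[x]$ and over $\CC[y]$, and $A$ is finitely presented, noetherian and PI by Lemma \ref{finite}. The presentation in that lemma is obtained from kernels of explicit maps between finitely presented modules over polynomial rings. If $Q$ has rational coefficients, it can therefore be computed over $\QQ$ with commutative Gr\"obner bases.

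\subsection{Step two.}

\begin{lem}\label{coker} We have $Z=Z_1+\varphi(P)$, and $Z/\varphi(P)\cong(\coker Q)\langle s\rangle$.
\end{lem}

\begin{proof} The first claim holds because $\varphi_2(P)=Z_2$. For $h\in P$, we have $\varphi(h)\in Z_1$ exactly when $h=\iota(e)$ for some $e\in S^p$, and then $\varphi(h)=Q(e)$. Thus $Z_1\cap\varphi(P)$ is the image of $Q$, and the second claim follows.
\end{proof}

\begin{lem}\label{codim} For $j\leq s$, the space $\varphi(I^jH)$ has finite codimension in $Z$. For $j>s$, it is a subspace of finite codimension in $\varphi(P)$.
\end{lem}

\begin{proof} The module $P/I^jP$ is finitely generated, and it is killed by a power of $I+I_{-1}$. So it is finite dimensional, and $\varphi(I^jP)$ has finite codimension in $\varphi(P)$ for every $j$. On the other hand, $\varphi(I^jH_0)$ equals $Z_1$ for $j\leq s$, and is zero for $j>s$. Now apply the first claim of Lemma \ref{coker}.
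\end{proof}

\subsection{Step three.} We can now read off the theorem from Proposition \ref{lcs}. The algebra $A$ is finite over $S$, and $I^jH$ and $I^jR$ are finite over $T$, so their Hilbert series are rational. By Lemma \ref{codim}, $h_{L_l}$ is then rational for $l\leq m$. Hence $h_{B_l(A)}$ is rational for $l<m$.

Let $l\geq m$, so that $l-1\geq s+1$. The modules $I^{l-1}H/I^lH$ and $I^{l-1}R/I^lR$ are killed by both $I$ and $I_{-1}^{k+s+1}$, so they are finite dimensional. In large degrees, $B_l(A)$ therefore coincides with
$$\big(\varphi(I^{l-2}H)/\varphi(I^{l-1}H)\big)\langle2\rangle.$$
By Lemma \ref{codim}, this space is finite dimensional for $l>m$. For $l=m$, it agrees in large degrees with $(Z/\varphi(P))\langle2\rangle\cong(\coker Q)\langle m\rangle$. Theorem \ref{main} is proved.\qed

\begin{proof}[Proof of Corollary \ref{wild}] Part (1) follows from Example \ref{theta}. For the rest, let $\theta_i=x_i\partial_i$. For a polynomial $f$, the cokernel of $f(\theta_1,\ldots,\theta_n)$ has as a basis the monomials $x^\alpha$ with $f(\alpha)=0$.

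For (2), let $a,b\geq1$ be integers, $n=a+1$, and $Q=\theta_{a+1}-(\theta_1+\cdots+\theta_a)^b$. Then
$$\dim(\coker Q)[\leq d]=\binom{j+a}{a},$$
where $j$ is the largest integer with $j+j^b\leq d$. So the growth exponent is $a/b$.

For (3), let $f$ be an integer polynomial in $n-1$ variables, and let $Q=f(\theta_1,\ldots,\theta_{n-1})$, regarded as an operator in $n$ variables. Its cokernel is infinite dimensional if $f$ has a zero in $\ZZ_{\geq0}^{n-1}$, and is zero otherwise. No algorithm decides whether such a zero exists \cite{M}.
\end{proof}

\section{Proof of Theorem \ref{nilp}}\label{nilppf}

Again let $s=m-2$, but now apply Lemma \ref{parts} with $q=1$. Let $A$ be the algebra attached to
$$H=P,\qquad R=T/I^{k+s+1},\qquad Z_1=\psi(P),\qquad Z_2=P/\iota(S^p),$$
where $\varphi_1=\psi$ and $\varphi_2$ is the projection. It is finitely presented and finite over $S$ by Lemma \ref{finite}, and $L_{k+m+1}=0$ by Proposition \ref{lcs}. Since $S$ is the quotient of $A$ by a nilpotent ideal, $A_{ab}$ has Krull dimension $n$.

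The kernel of $\varphi$ is $\iota(S^p)\cap\ker\psi=\iota(\ker Q)$. By Lemma \ref{parts}, it has Hilbert series $t^sh_{\ker Q}$, lies in $I^sP$, and meets $I^{s+1}P$ trivially. Therefore
$$h_{\varphi(I^jP)}=\left\{\begin{array}{ll}h_{I^jP}-t^sh_{\ker Q},& j\leq s,\\ h_{I^jP},& j>s.\end{array}\right.$$
By Proposition \ref{lcs}, $h_{L_l}+t^mh_{\ker Q}$ is rational for $2\leq l\leq m$, while $h_{L_l}$ is rational for $l=1$ and for $l>m$. Taking successive differences gives the theorem.\qed

\section{Proof of Theorem \ref{tame}}\label{tamepf}

In this section, $A$ is a graded algebra with $L_{c+1}=0$, and $\lambda_a$ denotes left multiplication by $a$.

\begin{lem}\label{image} For all $l\geq1$, we have $L_{l+1}=[A[\leq3],L_l]$. Hence $L_m$ is the sum of the images of the finitely many operators $\ad(a_1)\cdots\ad(a_{m-1})$, where the $a_i$ run through a homogeneous basis of $A[\leq3]$.
\end{lem}

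\begin{proof} The equality is clear for $l\geq c$. If it holds for $l+1$, then $L_{l+2}\subset[A[\leq3],L_l]$, so it holds for $l$ by Theorem \ref{AJ}.
\end{proof}

\begin{lem}\label{order} For all $a,z_1,\ldots,z_c\in A$, we have $[\lambda_{z_1},[\lambda_{z_2},\cdots[\lambda_{z_c},\ad a]\cdots]]=0$.
\end{lem}

\begin{proof} Both $[\lambda_z,\ad a]$ and $[\lambda_z,\lambda_a]$ equal $\lambda_{[z,a]}$. So the operator is left multiplication by an element of $L_{c+1}$.
\end{proof}

\subsection{Proof of (1).} Write $A=U(\g)/J$ as in Section \ref{pre}. Symmetrization identifies $U(\g)$ with a polynomial ring $W=\CC[w_1,\ldots,w_e]$, whose variables have positive degrees $\nu_i$. Under this identification, left and right multiplications are differential operators with polynomial coefficients. Indeed, multiplications by elements of $\g$ are the Fourier transforms of the transposes of the invariant vector fields in exponential coordinates, and these vector fields are polynomial because $\g$ is nilpotent.

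The left ideal $J$ is finitely generated, so it is a finite sum of images of right multiplications. Together with Lemma \ref{image}, this presents $A/L_m$ as the cokernel of a degree preserving differential operator
$$D=(D_1,\ldots,D_p):\bigoplus_{j=1}^pW\langle s_j\rangle\to W,\qquad s_j\geq0.$$
As $h_A$ and $h_W$ are rational, so is $h_{L_m}+h_{\ker D}$. It remains to remove the weights and the shifts.

Multiplying $D$ on the left by a monomial, of degree $\nu$ say, does not change its kernel. So we may assume that each $D_j$ is a polynomial in the $w_i$ and $w_i\partial/\partial w_i$, and that it has degree $s_j+\nu$. Let $S$ be the polynomial ring on variables $z$ and $x_{il}$, $1\leq l\leq\nu_i$, all of degree one, and let $\theta_{il}=x_{il}\partial/\partial x_{il}$. Embed $W$ in $S$ by $w_i\mapsto\prod_lx_{il}$, and extend $D_j$ to $S$ by replacing $w_i\partial/\partial w_i$ with $\theta_{i1}$. If we identify $W\langle s_j\rangle$ with $z^{s_j}W$, then $\ker D$ becomes the space of $(f_1,\ldots,f_p)\in S^p$ such that
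$$(\theta_{il}-\theta_{i1})f_j=0,\qquad(z\partial_z-s_j)f_j=0,\qquad\sum_j\frac{1}{s_j!}D_j\partial_z^{s_j}f_j=0.$$
The operators in the first two families preserve degree. The last expression has no terms of degree less than $\nu$, so it vanishes exactly when all of its partial derivatives of order $\nu$ do. Replacing it by these derivatives gives a homogeneous operator $Q$ with $\ker Q\cong\ker D$.

\subsection{Proof of (2).} Let $a\in L_{m-1}$ and $z_1,\ldots,z_c\in A[1]$. Expanding the identity of Lemma \ref{order}, we get
$$z_1\cdots z_c\,[a,A]\subset A[\leq c-1]\,[a,A].$$
By induction on the degree, $AL_m=A[\leq c-1]L_m$. Also $M_m=AL_m$, since $[A,L_m]\subset L_m$. Next, Theorem \ref{AJ} gives
$$\dim B_{l+1}(A)[\leq d]\leq\dim A[\leq3]\cdot\dim B_l(A)[\leq d].$$
As $L_m$ has a finite filtration with quotients $B_m(A),\ldots,B_c(A)$, there are constants $C,C'$ such that, for all $d$,
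$$\dim B_m(A)[\leq d]\leq\dim M_m[\leq d]\leq C\dim L_m[\leq d]\leq C'\dim B_m(A)[\leq d].$$
So $\gamma(B_m(A))=\gamma(M_m)$. This is an integer because $M_m$ is a finitely generated graded $A$-module.

\subsection{Proof of (3).} By Noether normalization, there is $z\in A[1]$ such that $A_{ab}$ is a finite $\CC[z]$-module. Since $A$ is noetherian, each $M_2^j/M_2^{j+1}$ is a finitely generated left $A_{ab}$-module. By Theorem \ref{Jennings}, $A$ is then a finite left $\CC[z]$-module. So there are homogeneous elements $e_1,\ldots,e_b$, of degrees $d_1,\ldots,d_b$, such that the $z^{d-d_j}e_j$ form a basis of $A[d]$ for $d\gg0$.

Let $D$ be one of the operators of Lemma \ref{image}, and let $D(d)$ be the matrix of its restriction to $A[d]$ in these bases. The matrix of $\lambda_z$ is the identity, so that of $[D,\lambda_z]$ is $D(d+1)-D(d)$. By Lemma \ref{order} and the Leibniz rule, some iterated commutator of $D$ with $\lambda_z$ is zero. Hence $D(d)$ is a polynomial in $d$ for $d\gg0$.

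It follows that $\dim L_m[d]$ is, for $d\gg0$, the rank of a matrix of fixed size whose entries are polynomials in $d$. Such a rank is eventually constant. The same is true of $\dim A[d]$, and (3) follows.\qed

\section{Examples}\label{examples}

\begin{ex} Take $m=2$ and the operator of Example \ref{theta} in Section \ref{nilppf}. Then $H=R=T/I^3$, and $Z_1$ is the ideal $(x_1^2,x_2)$. The algebra $A$ has four generators $x_1,x_2,u,v$, and $L_5=0$. Since $I^j/I^{j+1}$ has Hilbert series $(j+1)t^j/(1-t)^2$, Proposition \ref{lcs} gives
\begin{align*}
h_{B_1(A)}&=\frac{1+2t}{(1-t)^2}+t^2\sum_{a\geq2}t^{a^2}, &
h_{B_3(A)}&=\frac{8t^3}{(1-t)^2},\\
h_{B_2(A)}&=\frac{5t^2}{(1-t)^2}-t^2\sum_{a\geq0}t^{a^2}, &
h_{B_4(A)}&=\frac{3t^4}{(1-t)^2}.
\end{align*}
\end{ex}

\begin{ex} If infinitely many relations are allowed, one commuting variable suffices. Let $n=1$ and $H=R=\CC[x,y]$, and fix any subset $\Sigma\subset\ZZ_{\geq0}$. Let $Z_1$ and $Z_2$ be the quotients of $H$ by the $\CC[x]$-span and the $\CC[y]$-span, respectively, of the monomials $x^jy^j$, $j\in\Sigma$. These monomials form a basis of $\ker\varphi$. So the resulting algebra, on three generators, has
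$$h_{B_2(A)}=\frac{3t^2}{1-t}-t^2\sum_{j\in\Sigma}t^{2j}.$$
Its abelianization has Krull dimension one. Thus Lie nilpotency cannot be omitted from Theorem \ref{tame}(3). We do not know whether finite presentation alone implies the rationality of $h_{B_m(A)}$, $m\geq 2$, in dimension one.
\end{ex}

\end{document}
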